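\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}

\title{Large multiplicative subgroups are not restricted sumsets of any order, unless they come from subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $h^\wedge A$ be the set of sums of $h$ distinct elements of $A$. Yip and Yoo determined the proper multiplicative subgroups of prime fields of the form $2^\wedge A$. We treat all orders $h$ and all finite fields at once: a multiplicative subgroup $H$ whose size exceeds an absolute constant equals $h^\wedge A$ for some $A$ and some $2\le h\le |A|-2$ if and only if $H\cup\{0\}$ is a subfield. Besides subfields and subgroups of order $6$, there are only finitely many exceptions in all characteristics together, and the subgroup of order $20$ in $\F_{81}^*$ is one of them. Over prime fields the threshold $10^6$ suffices, and for $3\le h\le|A|-3$ a restricted sumset contained in a proper subgroup $H$ has at most $|H|^{3/4+o(1)}$ elements.
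\end{abstract}

\maketitle

\section{Introduction}

In this paper $q$ is a power of a prime $p$, and $p=2$ is allowed. For a divisor $d$ of $q-1$, put
\[
  S_d=\{x^d:x\in\F_q^*\},\qquad M=|S_d|=\frac{q-1}{d}.
\]
For $A\subset\F_q$, the restricted sumset of order $h$ is
\[
  h^\wedge A=\{a_1+\dots+a_h: a_1,\dots,a_h\in A\text{ pairwise distinct}\}.
\]

Multiplicative subgroups are expected to have no additive structure beyond what subfields provide. S\'ark\"ozy~\cite{S12} conjectured that the quadratic residues modulo a large prime are not a sumset $A+B$ with $|A|,|B|\ge2$. Building on the polynomial method of Hanson and Petridis~\cite{HP}, Kalmynin~\cite{Kal} proved this, and Rudnev and Tyrrell~\cite{RT} extended it to all proper subgroups of $\F_p^*$ of order different from $4$. For results over general finite fields, see~\cite{C26a,Y24}.

The restricted equation $S_d=2^\wedge A$ was ruled out for $d=2$ by Shkredov~\cite{Sh14} when $q>13$ is prime, and by Yip~\cite{Y25} for all odd $q>13$. Yip also obtained partial results for $d\ge3$ when $p\equiv1\pmod d$. Yip and Yoo~\cite{YY} then proved that a proper subgroup of a prime field has the form $2^\wedge A$ exactly when $M\in\{1,3,6\}$; see also~\cite{CYY}. More recently, Cochrane~\cite{C26b} showed that $A+B\subset S_d\subsetneq\F_p^*$ forces $\min\{|A|,|B|\}<10M^{2/5}$. In particular, a set $2^\wedge A$ inside such a subgroup has $O(M^{4/5})$ elements.

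These results concern two summands, whereas the basic theory of restricted addition covers every order. For instance, Dias da Silva and Hamidoune~\cite{DH} proved that
\begin{equation}\label{eq:DH}
  |h^\wedge A|\ge\min\{p,\ h(|A|-h)+1\}\qquad(A\subset\F_p,\ 1\le h\le|A|).
\end{equation}
We therefore ask when $S_d=h^\wedge A$. For $M\ge2$ there are always the solutions $A=S_d$, $h=1$ and $A=-S_d$, $h=|A|-1$, so we call a decomposition \emph{nontrivial} if $2\le h\le|A|-2$. We know of no earlier result for $3\le h\le |A|-3$. Our main theorem answers the question for all large subgroups.

\begin{theorem}\label{thm:main}
There is an absolute constant $M_0$ with the following property. Let $q$ be a prime power and let $d\mid q-1$ with $M\ge M_0$. Then $S_d$ has a nontrivial decomposition $S_d=h^\wedge A$ if and only if $S_d\cup\{0\}$ is a subfield of $\F_q$.
\end{theorem}

The constant does not depend on $p$, $q$, $d$ or $h$. It follows that, besides subfields and the family $M=6$, only finitely many pairs $(p,M)$ admit a nontrivial decomposition. Such sporadic pairs do exist: the subgroup of order $20$ in $\F_{81}^*$ equals $3^\wedge A$ for a set $A$ of size $6$. Both facts are proved in Remark~\ref{rem:exceptions}.

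If $\sigma$ is the sum of the elements of $A$, then taking complements gives
\begin{equation}\label{eq:complement}
  h^\wedge A=\sigma+(|A|-h)^\wedge(-A).
\end{equation}
So it is enough to study translates of $h^\wedge A$ with $h\le|A|/2$. Call a set $\lambda K$ a \emph{subfield line} if $\lambda\in S_d$ and $K$ is a subfield with $K^*\subset S_d$. For $h\ge3$ we show that a restricted sumset misses a positive proportion of $S_d$ unless it lies on such a line.

\begin{theorem}\label{thm:stable}
For every $\varepsilon>0$ there is $M_1(\varepsilon)$ such that the following holds whenever $M\ge M_1(\varepsilon)$. If $c\in\F_q$, $3\le h\le|A|/2$ and $c+h^\wedge A\subset S_d$, then either $c+h^\wedge A$ lies in a subfield line, or
\[
  |h^\wedge A|\le\Bigl(\frac2h+\varepsilon\Bigr)M.
\]
\end{theorem}

Over prime fields we obtain an explicit threshold and a power saving.

\begin{theorem}\label{thm:prime}
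Let $q=p$, $d\ge2$, $A\subset\F_p$ and $3\le h\le|A|/2$.
\begin{enumerate}
\item[(i)] If $|A|\ge2h+2\sqrt h+1$ or $M\ge10^6$, then $h^\wedge A\ne S_d$.
\item[(ii)] If $h^\wedge A\subset S_d$, then $|h^\wedge A|\le M^{\frac{h}{2h-2}+o(1)}$ as $M\to\infty$, uniformly in $p$, $h$ and $A$.
\end{enumerate}
\end{theorem}

In $\F_p$ the translation in \eqref{eq:complement} can be absorbed into $A$. Hence part (i) and \cite{YY} exclude nontrivial decompositions of every order once $p\ge10^6d+1$. Unlike \cite{YY}, we do not reach a complete list of the small exceptions, and we have not computed $M_0$ for general $q$.

Here is an outline of the argument. For $b\in(h-1)^\wedge A$, all but at most $h-1$ of the sums $b+a$ with $a\in A$ lie in $S_d$. To allow for these exceptions, we replace the Hanson--Petridis polynomial by the minors of a Hankel matrix, much as one locates errors when decoding a Reed--Solomon code. A nonzero minor gives a bound of Hanson--Petridis type. In small characteristic all the minors may vanish. We then show that a power of Frobenius agrees on most of $A$ with a rational function of low degree, and this produces a subfield. The idea of recovering such a function from a vanishing auxiliary polynomial appears in work of Cochrane, Cochrane and Spencer~\cite{CCS} on the size of $S_d+S_d$. This method settles the range where $h\ge3$ and $|A|/h$ is large. When $|A|/h$ is bounded, we use a sum-product theorem and Weil's bound. For $h=2$ the first bound only just fails, and a closer study of the kernel of the matrix is needed.

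\subsection*{Organization of the paper}
Section~\ref{sec:2} introduces the Hankel matrix and shows how subfields arise. Sections~\ref{sec:3}, \ref{sec:4} and \ref{sec:5} deal with $h\ge3$, with $h=2$, and with prime fields. Section~\ref{sec:6} completes the proof of Theorem~\ref{thm:main} and discusses the exceptions.

\section{Stepanov setup and the subfield case}\label{sec:2}

Let $\F$ be an algebraic closure of $\F_q$. Powers of $p$ include $p^0=1$. Fix $T\subset\F_q$ of size $L$, and put $f_T(Y)=\prod_{t\in T}(Y-t)$ and $c_t=1/f_T'(t)$. For $\deg G\le L-1$, Lagrange interpolation gives
\begin{equation}\label{eq:lagrange}
  \sum_{t\in T}c_tG(t)=[Y^{L-1}]G,\qquad
  \sum_{t\in T}\frac{c_tG(t)}{Y-t}=\frac{G(Y)}{f_T(Y)}.
\end{equation}
In particular, a function $w$ on $T$ is given by a polynomial of degree at most $k$ if and only if $\sum_tc_tt^iw(t)=0$ for $0\le i\le L-k-2$.

For $m\ge1$, define
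\[
  \Phi(X,Y)=(X+Y)^{m-1}\bigl((X+Y)^M-1\bigr),\qquad
  \mu_k(X)=\sum_{t\in T}c_tt^k\,\Phi(X,t).
\]
If $b+t\in S_d$, then
\begin{equation}\label{eq:local}
  \Phi(b+Z,t)=\sum_{l\ge1}\gamma_l\,(b+t)^{m-1-l}Z^l,
  \qquad \gamma_l=\binom{M+m-1}{l}-\binom{m-1}{l}.
\end{equation}
For $1\le r\le L+1-m$, consider the matrix
\[
  \cH(T;r,m)=(\mu_{i+j})_{0\le i\le L+1-r-m,\ 0\le j\le r-1}.
\]
When $r=1$ and $m=L$, its only entry is the polynomial of Hanson and Petridis~\cite{HP}. For $b\in\F_q$, let $e(b)$ be the number of $t\in T$ with $b+t\notin S_d$.

\begin{lemma}\label{lem:hankel}
Let $\cH=\cH(T;r,m)$.
\begin{enumerate}
\item[(i)] For $0\le k\le L-m$, we have $\deg\mu_k\le M+m-L+k\le M$, and the coefficient of $X^{M+m-L+k}$ in $\mu_k$ is $\binom{M+m-1}{L-1-k}$.
\item[(ii)] Let $Q=\sum_{j<r}Q_j(X)Y^j\in\F[X,Y]$. The vector $(Q_j)$ lies in the kernel of $\cH$ if and only if there is $R_1\in\F[X,Y]$ with $\deg_YR_1\le r+m-3$ and $Q(X,t)\Phi(X,t)=R_1(X,t)$ for all $t\in T$.
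\item[(iii)] Let $e=e(b)\le\rho\le r$. Every $\rho\times\rho$ minor of $\cH$ is divisible by $(X-b)^{m(\rho-e)}$. If $\cH$ is square, then $\det\cH$ is divisible by $(X-b)^{(r-e)(L+1-r-e)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by expanding $\Phi$ and using \eqref{eq:lagrange}. Part (ii) is the criterion stated after \eqref{eq:lagrange}, applied to the coefficient of each power of $X$.

For (iii), regard $\cH$ as the matrix of the pairing
\[
  \langle U,V\rangle=\sum_{t\in T}c_tU(t)V(t)\Phi(X,t),
  \qquad \deg U\le L+1-r-m,\quad \deg V\le r-1.
\]
Let $g(Y)$ be the product of $Y-t$ over the $e$ elements $t$ with $b+t\notin S_d$. Use the basis $(b+Y)^i$ for $U$. For $V$, use $1,\dots,Y^{e-1}$ together with $g(Y)(b+Y)^j$ for $0\le j<r-e$. By \eqref{eq:local}, the entry $\langle(b+Y)^i,g(Y)(b+Y)^j\rangle$ vanishes at $X=b$, and for $1\le l<m+i+j$ its coefficient of $(X-b)^l$ is
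\[
  \gamma_l\sum_{t\in T}c_t\,g(t)(b+t)^{i+j+m-1-l}.
\]
The polynomial being summed has degree at most $L-2$, so this is zero. Hence the entry is divisible by $(X-b)^{m+i+j}$. The changes of basis do not involve $X$, so the first assertion follows. If $\cH$ is square, then $m=L+2-2r$. Each term of the determinant meets the last $r-e$ columns in distinct rows, so it vanishes to order at least $m(r-e)+2\binom{r-e}2=(r-e)(L+1-r-e)$.
\end{proof}

With $R=R_1+(X+Y)^{m-1}Q$, the relation in (ii) becomes $R(X,t)=Q(X,t)(X+t)^{M+m-1}$. The next lemma analyzes relations of this kind.

\begin{lemma}\label{lem:descent}
Let $R,Q\in\F[X,Y]$ be coprime, with $D:=\deg_Y(RQ)<L$. Suppose that, for some integer $E$ and some constants $\alpha_t\ne0$,
\[
  R(X,t)=\alpha_t\,Q(X,t)(X+t)^E\qquad(t\in T).
\]
\begin{enumerate}
\item[(i)] If $RQ\notin\F[Y]$, then $E=nP$, where $P$ is a power of $p$ and $p\nmid n$. Moreover, $R$ and $Q$ are polynomials in $W=X^P$ and $Y$, and $\Delta=Q\,\partial_WR-R\,\partial_WQ$ satisfies
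\begin{equation}\label{eq:logder}
  (W+t^P)\Delta=nRQ\qquad\text{at }Y=t,\text{ for every }t\in T.
\end{equation}
\item[(ii)] Suppose that $L>2D$, or that $L=2D$, $Q=1$ and $R$ is monic in $Y$. Then each of $R$ and $Q$ is a polynomial in $Y$ times a product of factors $v(Y)X^P+u(Y)$. In each factor, $P$ is a power of $p$, and $v(t)\ne0$ and $u(t)=t^Pv(t)$ for all $t\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By coprimality, $R(X,t)$ and $Q(X,t)$ are nonzero for every $t\in T$.

(i) Let $P$ be the largest power of $p$ with $R/Q\in\F(X^P,Y)$. Coprime polynomials in $W$ and $Y$ have finitely many common zeros, so they stay coprime after the substitution $W=X^P$. Thus $R,Q\in\F[W,Y]$, and $\Delta\ne0$ by the maximality of $P$. Since $(X+t)^E\in\F(X^P)$, we have $E=nP$ for an integer $n$. Taking the logarithmic derivative of $R/Q=\alpha_t(W+t^P)^n$ at $Y=t$ gives \eqref{eq:logder}. As $\deg_Y\Delta<L$, the left side of \eqref{eq:logder} is nonzero for some $t$. Hence $p\nmid n$.

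(ii) We use induction on $\deg_X(RQ)$, the case of degree zero being trivial. Apply (i) and put $G=nRQ-W\Delta$, so that $G(W,t)=t^P\Delta(W,t)$ for $t\in T$. With a new variable $W'$, the polynomial
\[
  G(W,Y)\Delta(W',Y)-G(W',Y)\Delta(W,Y)
\]
vanishes at every $Y=t\in T$. Its degree in $Y$ is at most $2D$. If $Q=1$ and $R$ is monic in $Y$, then $\deg_Y\Delta\le D-1$ and the degree is at most $2D-1$. In either case the polynomial is zero, so $G/\Delta=u(Y)/v(Y)$ with $u,v$ coprime. Thus
\[
  (vW+u)\Delta=nvRQ.
\]
By \eqref{eq:logder} we have $\Delta(W,t)\ne0$, so $u(t)=t^Pv(t)$, and $v(t)\ne0$ by coprimality. The polynomial $vW+u$ is irreducible in $\F[W,Y]$, so it divides $R$ or $Q$. At $Y=t$ it equals $v(t)(X+t)^P$. Removing it therefore preserves the form of the relation and lowers $\deg_X(RQ)$. If $L=2D$, it also lowers $D$, because $u/v$ takes $L\ge2$ values. The induction hypothesis now applies.
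\end{proof}

We deduce two inequalities that hold in every characteristic. The first allows no exceptional sums other than zero.

\begin{proposition}\label{prop:complete}
Let $2\le m\le L/2+1$. Suppose that $B\subset\F_q$, $|B|\ge2$ and $B+T\subset S_d\cup\{0\}$. If $B+T$ does not lie in a subfield line, then
\[
  m|B|-|B\cap(-T)|\le M,
\]
and the inequality is strict when $p\mid\binom{M+m-1}{m-1}$.
\end{proposition}

\begin{proof}
Consider the column $\cH(T;1,m)$. By Lemma~\ref{lem:hankel}(iii), its entries vanish to order at least $m$ at each $b\in B\setminus(-T)$. The expansion \eqref{eq:local}, truncated modulo $Z^{m-1}$, also holds when $b+t=0$. So the same computation gives order at least $m-1$ at each $b\in B\cap(-T)$. If some entry is nonzero, both assertions follow from Lemma~\ref{lem:hankel}(i).

Suppose that all entries vanish. By Lemma~\ref{lem:hankel}(ii), there is $R$, monic of degree $m-1$ in $Y$, with $R(X,t)=(X+t)^{M+m-1}$ for $t\in T$. Since $m-1<L$, it follows that $R$ is also monic in $X$, of degree $M+m-1$, and that $R(b,Y)=(Y+b)^{m-1}$ for $b\in B$. Lemma~\ref{lem:descent}(ii) now gives
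\[
  R=\prod_i\bigl(X^{P_i}+u_i(Y)\bigr),\qquad u_i(t)=t^{P_i}\quad(t\in T).
\]
Let $\beta_iY^{k_i}$ be the leading term of $u_i$. Then $k_i\ge1$, $\sum_i(P_i-k_i)=M$, and
\[
  b^{P_i}+u_i(Y)=\beta_i(Y+b)^{k_i}\qquad(b\in B).
\]
For distinct $b,b'\in B$, the difference $(Y+b)^{k_i}-(Y+b')^{k_i}$ is therefore constant. This forces $k_i$ to be a power of $p$. Setting $Y=t$ shows that $z^{P_i}=\beta_iz^{k_i}$ for all $z\in B+T$. The set
\[
  K=\{z\in\F_q: z^{P_i}=z^{k_i}\text{ for all }i\}
\]
is a subfield, and its nonzero elements satisfy $z^M=1$. For any nonzero $\lambda\in B+T$ we have $B+T\subset\lambda K$.
\end{proof}

\begin{proposition}\label{prop:robust}
Let $m\ge2$, $r>e\ge0$ and $L\ge2m+5r$. Suppose that $B\subset\F_q$, $|B|\ge2$ and $e(b)\le e$ for all $b\in B$. Then either
\[
  (r-e)(m-1)|B|\le rM,
\]
or $B+t$ lies in a subfield line for some $t\in T$.
\end{proposition}

\begin{proof}
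Assume that the inequality fails. By parts (i) and (iii) of Lemma~\ref{lem:hankel}, all $r\times r$ minors of $\cH(T;r,m)$ vanish. Part (ii) gives $Q\ne0$ and $R$ with $\deg_YQ\le r-1$, $\deg_YR\le r+m-2$ and
\begin{equation}\label{eq:relation}
  R(X,t)=Q(X,t)(X+t)^{M+m-1}
\end{equation}
for $t\in T$. Cancel the greatest common divisor of $R$ and $Q$. It vanishes identically at $Y=t$ for at most $r-1$ values of $t$, so \eqref{eq:relation} still holds on a set $T'\subset T$ with $|T'|>2m+4r$. By Lemma~\ref{lem:descent}(ii), $Q(X,t)$ is a nonzero multiple of a power of $X+t$ for every $t\in T'$.

Let $b\in B$. The polynomial $R(b,Y)-Q(b,Y)(b+Y)^{m-1}$ has degree at most $r+m-2$ and at least $|T'|-e$ roots, so it is zero. If $t\in T'$ and $b+t\ne0$, then $Q(b,t)\ne0$, and \eqref{eq:relation} gives $(b+t)^M=1$. Thus $B+T'\subset S_d\cup\{0\}$. Since $(m-1)|B|>M$, Proposition~\ref{prop:complete} shows that $B+T'$ lies in a subfield line.
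\end{proof}

\section{\texorpdfstring{The higher-order case: $3\le h\le|A|/2$}{The higher-order case}}\label{sec:3}

In this section we prove Theorem~\ref{thm:stable}. From now on $N=|A|$. Here we assume that $3\le h\le N/2$ and $\Sigma:=c+h^\wedge A\subset S_d$.

\begin{proposition}\label{prop:sparse}
For every $\varepsilon>0$ there is $C\ge2$ such that, if $N\ge Ch$, then either $\Sigma$ lies in a subfield line or $|\Sigma|\le(2+\varepsilon)M/h$.
\end{proposition}

\begin{proof}
Let $T=A$ and $B=c+(h-1)^\wedge A$. Then $e(b)\le h-1$ for $b\in B$. Each element of $\Sigma$ has at least $h$ representations $b+a$, so $h|\Sigma|\le N|B|$. Apply Proposition~\ref{prop:robust} with $e=h-1$, $r=\lceil\sqrt{hN}\rceil$ and $m=\lfloor N/2\rfloor-3r$. Its first alternative gives
\[
  |\Sigma|\le\frac Nh\cdot\frac{rM}{(r-h+1)(m-1)}
  =\Bigl(2+O\bigl(\sqrt{h/N}\bigr)\Bigr)\frac Mh.
\]
In the second alternative, $B+t$ lies in a subfield line $\lambda K$ for some $t\in A$. Then $A-A\subset B-B\subset\lambda K$, and hence $\Sigma\subset B+A\subset\lambda K$.
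\end{proof}

When $N/h$ is bounded, we look for ordinary sumsets inside $\Sigma$. Fixing $j-1$ summands shows that, for any set $A'$,
\begin{equation}\label{eq:trivial}
  |j^\wedge A'|\ge|A'|-j+1\qquad(1\le j\le|A'|).
\end{equation}
Put $\pi(\ell,j)=\binom hj\binom{N-h}{\ell-j}\big/\binom N\ell$.

\begin{lemma}\label{lem:split}
Let $0\le j\le\ell\le h$. There is $A'\subset A$ of size $\ell$ such that the sets $T=j^\wedge A'$ and $B=c+(h-j)^\wedge(A\setminus A')$ satisfy $B+T\subset\Sigma$ and $|B||T|\ge\pi(\ell,j)|\Sigma|$.
\end{lemma}

\begin{proof}
Fix a representing $h$-subset of $A$ for each element of $\Sigma$. A random $\ell$-subset $A'$ meets it in exactly $j$ points with probability $\pi(\ell,j)$, and then the element lies in $B+T$. Take expectations.
\end{proof}

We use two standard results. The first combines the Balog--Szemer\'edi--Gowers theorem \cite[Section~2.5]{TV} with the sum-product theorem in arbitrary fields \cite[Theorem~2.55]{TV}. If a set $H\subset\F_q$ contains at least $\delta|H|^3$ solutions of $x_1-x_2=x_3-x_4$, then it has a subset $H'$ with $|H'|\gg_\delta|H|$ and $|H'+H'|\ll_\delta|H'|$. If also $|H'H'|\ll_\delta|H'|$ and $|H'|$ is large in terms of $\delta$, then there are a subfield $K$ and $x\ne0$ with $|K|\ll_\delta|H'|$ and $|H'\setminus xK|\ll_\delta1$.

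The second follows from Weil's bound \cite[Theorem~5.41]{LN} on expanding in characters. If $H_0$ is a proper subgroup of $K^*$ and $T\subset K$, then
\begin{equation}\label{eq:weil}
  \#\{x\in K:x+T\subset H_0\}\le2^{-|T|}|K|+|T|\sqrt{|K|}.
\end{equation}

\begin{proposition}\label{prop:dense}
Let $C\ge2$ and $\varepsilon>0$. If $N\le Ch$, $|\Sigma|\ge\varepsilon M$, and $M$ is large in terms of $C$ and $\varepsilon$, then $\Sigma$ lies in a subfield line.
\end{proposition}

\begin{proof}
Implied constants may depend on $C$ and $\varepsilon$. Since $2^N\ge\varepsilon M$, both $N$ and $h$ tend to infinity with $M$.

We first find a subfield. As $\pi(2,1)\ge1/C$, Lemma~\ref{lem:split} gives a nonzero element with $\gg M$ representations as a difference of two elements of $S_d$. The same holds for its $M$ multiples by elements of $S_d$. So $S_d$ contains $\gg M^3$ solutions of $x_1-x_2=x_3-x_4$. Every $H'\subset S_d$ satisfies $|H'H'|\le M$, so there are a subfield $K$ and $x\ne0$ with $|K|\ll M$ and $|S_d\cap xK|\gg M$. This intersection is a coset of $H_0=S_d\cap K^*$. Hence $S_d$ is covered by $\kappa=[S_d:H_0]\ll1$ one-dimensional $K$-subspaces, which we call lines.

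Next we show that $\Sigma$ lies on one line. For $w\ne0$, at most $\kappa^2$ elements $z$ have $z$ and $z+w$ in $S_d$ but on different lines, since each ordered pair of lines determines $z$. If $z$ and $z+w$ are on the same line, then $z\in wK$. Let $a,a',a''\in A$ be distinct. By \eqref{eq:trivial}, the set $c+a+(h-1)^\wedge(A\setminus\{a,a',a''\})$ has at least $N-h-1>2\kappa^2$ elements $z$. For each of them, $z$, $z+a'-a$ and $z+a''-a$ lie in $\Sigma$. So some $z\in\Sigma$ belongs to both $(a'-a)K$ and $(a''-a)K$. Varying $a''$, we see that $(a'-a)K$ contains $A-a$ and a point of $\Sigma$, and hence all of $\Sigma$. Thus $\Sigma\subset\lambda H_0$ for any $\lambda\in\Sigma$.

It remains to prove that $H_0=K^*$. Suppose otherwise, and fix a large integer $\ell\ge2C$. We have $\pi(\ell,0)\le(1-1/C)^\ell<1/4$ and $\pi(\ell,\ell)\le2^{-\ell}<1/4$, so $\pi(\ell,j)\ge1/(2\ell)$ for some $0<j<\ell$. Take $B$ and $T$ from Lemma~\ref{lem:split}. By \eqref{eq:complement} and \eqref{eq:trivial}, $\ell/2\le|T|\le2^\ell$. For $t_0\in T$, the sets $\lambda^{-1}(B+t_0)$ and $\lambda^{-1}(T-t_0)$ lie in $K$, and their sum lies in $H_0$. Therefore \eqref{eq:weil} gives
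\[
  \frac{\varepsilon M}{2\ell}\le|B||T|\le\ell\,2^{-\ell/2}|K|+4^\ell\sqrt{|K|}.
\]
Since $|K|\ll M$, this fails if we choose first $\ell$ and then $M$ large enough.
\end{proof}

Theorem~\ref{thm:stable} follows from Propositions~\ref{prop:sparse} and~\ref{prop:dense}.

\section{\texorpdfstring{The binary case: $h=2$}{The binary case}}\label{sec:4}

In this section we assume that $S_d=c+2^\wedge A$, so that $N-1\le M\le\binom N2$. The translation is needed for decompositions of order $|A|-2$, and it cannot be absorbed when $p=2$. Call $a\in A$ \emph{defective} if $c+2a\notin S_d\cup\{0\}$. The following lemma uses Yip's device~\cite{Y25} for suppressing the diagonal, and a coefficient computed in~\cite{YY}.

\begin{lemma}\label{lem:allornone}
Either no element of $A$ is defective, or all but at most one are.
\end{lemma}

\begin{proof}
This is clear if $p=2$. If $p$ is odd, translate $A$ so that $c=0$. Take $T=A$ and $m=\lfloor N/2\rfloor$, and put
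\[
  f(X)=\sum_{t\in A}c_t\,\Phi(X,t)(X-t)^m.
\]
By \eqref{eq:lagrange}, $\deg f\le M+2m-N<mN$. For $b\in A$, equation \eqref{eq:local} gives
\[
  f(b+Z)\equiv c_b\Phi(b,b)Z^m+\sum_{l=1}^m\gamma_lZ^l\sum_{t\ne b}c_t(b+t)^{m-1-l}(b-t+Z)^m\pmod{Z^{m+1}}.
\]
For $l<m$ we may include $t=b$ without changing the congruence, and the inner sum then vanishes by \eqref{eq:lagrange}. So $f$ vanishes to order at least $m$ at all $N$ points of $A$, which forces $f=0$. If $b\ne0$, then $-b\notin A$. The coefficient of $Z^m$ and the second identity in \eqref{eq:lagrange} give
\[
  c_b(2b)^{m-1}\bigl((2b)^M-1\bigr)=\gamma_m\frac{(2b)^m}{f_A(-b)}.
\]
Hence a nonzero $b\in A$ is defective exactly when $\gamma_m\ne0$ in $\F_q$.
\end{proof}

\begin{proposition}\label{prop:nodefect}
If $N$ exceeds an absolute constant, then no element of $A$ is defective.
\end{proposition}

\begin{proof}
Suppose otherwise, so that at least $N-1$ elements are defective. Put $B=c+A$ and $m=\lceil0.53N\rceil$. For any $T\subset A$ we have $e(b)\le1$ for all $b\in B$.

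\smallskip
\emph{Step 1: a relation with a small denominator.}
Since $19mN>20M$, Lemma~\ref{lem:hankel} shows that $\cH(A;20,m)$ has a nontrivial kernel. Cancel common factors as in the proof of Proposition~\ref{prop:robust}. We obtain a set $T\subset A$ of size $L\ge N-19$ and nonzero coprime polynomials $Q,R_1$ such that $Q(X,t)\Phi(X,t)=R_1(X,t)$ on $T$ and
\[
  \rho:=\max\{\deg_YQ,\ \deg_YR_1-m+2\}\le19.
\]
Note that $Q(x,Y)\ne0$ for every $x\in\F$. Otherwise $R_1(x,Y)$ would vanish on $T$, hence identically, contrary to coprimality. We claim that
\begin{equation}\label{eq:degQ}
  \deg_XQ\le1.1N.
\end{equation}

If $\rho=0$, then $Q$ is constant, so assume $\rho\ge1$. Let $r=L-m-20$. Suppose that $\widetilde Q$ lies in the kernel of $\cH(T;r,m)$, with $\widetilde R_1$ as in Lemma~\ref{lem:hankel}(ii). Then $\widetilde QR_1-Q\widetilde R_1$ vanishes on $T$ and has degree at most $r+m+\rho-3<L$ in $Y$, so it is zero. Hence $(\widetilde Q,\widetilde R_1)=(UQ,UR_1)$ with $\deg_YU<r-\rho$. Conversely, all such multiples lie in the kernel. So over $\F(X)$ the kernel has the basis $Y^iQ$, $0\le i<r-\rho$, and the matrix has rank $\rho$.

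Choose $\rho$ independent rows. A row space and its annihilator have the same Pl\"ucker coordinates, up to complementation and sign. Thus the maximal minors of these rows are, up to sign, a fixed nonzero $\omega\in\F(X)$ times the complementary maximal minors of the coefficient matrix of the polynomials $Y^iQ$. The latter minors have no common root, because $Q(x,Y)\ne0$ for all $x$. One of them has degree $(r-\rho)\deg_XQ$, as one sees from the leading coefficient of $Q$ in $X$. Therefore $\omega$ is a polynomial, and by Lemma~\ref{lem:hankel}(iii) it vanishes to order at least $m(\rho-1)$ on $B$. Comparing degrees gives
\[
  (r-\rho)\deg_XQ+(\rho-1)mN\le\rho M.
\]
Since $mN\ge M$, $M\le N^2/2$ and $r-\rho\ge0.46N$, this proves \eqref{eq:degQ}.

Now put $R=R_1+(X+Y)^{m-1}Q$, and remove all factors $X+Y$ from $R$ and $Q$. Keeping the same names, we have coprime $R,Q$ with $X+Y\nmid RQ$ and
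\begin{equation}\label{eq:binary}
  R(X,t)=Q(X,t)(X+t)^{M+s}\qquad(t\in T),
\end{equation}
where $-19\le s\le m+18$, $\deg_YQ\le19$ and $\deg_YR\le s+19$. The bound \eqref{eq:degQ} still holds.

\smallskip
\emph{Step 2: defective elements give zeros of $Q$.}
Let $\nu=\lceil0.99N\rceil$, $a\in A$ and $b=c+a$. We claim that, in $\F[X,Y,(b+Y)^{-1}]$,
\begin{equation}\label{eq:congruence}
  R\equiv Q\,(b+Y)^{-M}(X+Y)^{M+s}\pmod{(X-b)^\nu}.
\end{equation}
For $i<\nu$, the coefficient of $(X-b)^i$ in the difference is a Laurent polynomial in $b+Y$ with exponents between $\min\{0,s-i\}$ and $s+19$. By \eqref{eq:binary}, it vanishes on $T\setminus\{a\}$. Since $\max\{s,i\}+19<L-1$, it is zero.

If $a\in T$ is defective, then $b+a\ne0$ and $(b+a)^M\ne1$. Setting $Y=a$ in \eqref{eq:congruence} and comparing with \eqref{eq:binary}, we get
\begin{equation}\label{eq:bigzero}
  (X-c-a)^\nu\mid Q(X,a).
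\end{equation}
This holds for at least $N-20$ elements $a$, and $Q(X,a)\ne0$ by coprimality.

\smallskip
\emph{Step 3: the contradiction.}
Apply Lemma~\ref{lem:descent}(i) to \eqref{eq:binary}, and use its notation. Here $D\le0.53N+O(1)$. The polynomial $\Theta=(W+Y^P)\Delta-nRQ$ is nonzero because $X+Y\nmid RQ$, and it vanishes at every $Y=t\in T$. Hence $P\ge L-D\ge0.46N$. By \eqref{eq:degQ} and \eqref{eq:bigzero}, $j=\deg_WQ$ is $1$ or $2$, and $jP\ge\nu$. If $j=2$, then $P\le0.55N<\nu$. Writing $Q=\sum_iq_i(Y)W^i$, we conclude in both cases that
\[
  Q(X,a)=q_j(a)\bigl(W-(c+a)^P\bigr)^j\qquad\text{for all defective }a\in T.
\]

Suppose first that $p\nmid j$, and put $g=-q_{j-1}/(jq_j)\in\F(Y)$. Then $g(a)=c^P+a^P$ for defective $a\in T$. Together with \eqref{eq:logder}, this shows that
\[
  Q=q_j(W-g)^j\qquad\text{and}\qquad(W+g-c^P)\Delta=nRQ
\]
at $N-20$ or more values of $Y$. After clearing denominators, both identities have degree at most $D+O(1)$ in $Y$, so they hold identically. By the first, the logarithmic derivative $\Delta/(RQ)$ of $R/Q$ has a pole at $W=g$, with residue $-j\ne0$. By the second, its only pole is $W=c^P-g$. So $2g=c^P$. At a defective $a\in T$ this gives $(c+2a)^P=0$, a contradiction.

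It remains to treat $p=j=2$. Now $q_1$ has at least $N-20$ roots, so $\partial_WQ=0$. Since $n$ is odd, $\Theta=Q\Theta_1$ with $\Theta_1=(W+Y^P)\partial_WR+R\ne0$. In characteristic $2$ we have $\partial_W\Theta_1=0$. Both sides of \eqref{eq:congruence} are polynomials in $W$, and $\nu>P$, so the congruence holds modulo $(W-b^P)^2$. Its right side is annihilated by the operator $(W+Y^P)\partial_W+1$. Hence $\Theta_1$ vanishes at $W=b^P$ for each $b\in B$, and these zeros are at least double. On the other hand, $\deg_XR\le M+s+\deg_XQ$ by \eqref{eq:binary}, as $\deg_YR<L$. Therefore
\[
  0.99N^2\le2PN\le\deg_X\Theta_1\le\deg_XR\le\tfrac12N^2+O(N),
\]
which is again a contradiction.
\end{proof}

\begin{proposition}\label{prop:binary}
If $S_d=c+2^\wedge A$ and $M$ exceeds an absolute constant, then $S_d$ lies in a subfield line.
\end{proposition}

\begin{proof}
Let $T=A$ and $B=c+A$. By Proposition~\ref{prop:nodefect}, $S_d\subset B+T\subset S_d\cup\{0\}$. If the conclusion fails, then Proposition~\ref{prop:complete} with $m=\lfloor N/2\rfloor+1$ gives
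\[
  \binom N2\le(m-1)N\le mN-|B\cap(-T)|\le M\le\binom N2.
\]
So equality holds throughout. Then $B=-T$, which means that $c+2a=0$ for all $a\in A$. Thus $p=2$ and $M=(m-1)N$ is odd. Since $M+m-1$ is even and $m-1$ is odd, $\binom{M+m-1}{m-1}$ is even. The third inequality is therefore strict, a contradiction.
\end{proof}

\section{\texorpdfstring{The prime case: $q=p$}{The prime case}}\label{sec:5}

Here we prove Theorem~\ref{thm:prime}, so $q=p>2M$ and $3\le h\le N/2$. We first use the square Hankel matrix, whose determinant no longer vanishes.

\begin{proposition}\label{prop:exact}
If $h^\wedge A=S_d$, then $N<2h+2\sqrt h+1$.
\end{proposition}

\begin{proof}
Suppose that $g:=N-2h\ge2\sqrt h+1$. Put $u=\lfloor\sqrt h\rfloor$, $r=h+u$, $m=N+2-2r\ge1$ and $E=M+m-1$. By \eqref{eq:DH}, $N\le M$. Lemma~\ref{lem:hankel}(i) shows that $\det\cH(A;r,m)$ has degree at most $r(M+1-r)$. Up to sign, its coefficient in that degree is
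\[
  \det\left(\binom{E}{N-r-i+j}\right)_{0\le i,j<r}
  =\prod_{i=0}^{r-1}\frac{i!\,(E+i)!}{(N-r+i)!\,(M+1-r+i)!},
\]
by the classical evaluation behind MacMahon's box formula (see~\cite{Kr}). This is nonzero in $\F_p$, because $E+r-1=M+N-r<p$. With $T=A$ and $B=(h-1)^\wedge A$, Lemma~\ref{lem:hankel}(iii) gives
\[
  \sum_{b\in B}\bigl(r-e(b)\bigr)\bigl(N+1-r-e(b)\bigr)<rM.
\]
Counting representations $b+a$ of the elements of $S_d$ gives $\sum_{b\in B}(N-e(b))\ge hM$. The ratio $(r-e)(N+1-r-e)/(N-e)$ decreases for $0\le e\le h-1$. Evaluating it at $e=h-1$, we obtain $h(u+1)(g+2-u)<(h+u)(h+g+1)$. This rearranges to
\[
  g<\frac hu+u+\frac{u+1}{h-1}.
\]
For $h=3$ it says that $g\le4<2\sqrt3+1$. For $4\le h\le8$ we have $u=2$, and the right side is at most $2\sqrt h+1$ by direct substitution. For $h\ge9$ the right side is at most $2\sqrt h+\frac1u+\frac1{u-1}<2\sqrt h+1$. Each case contradicts our assumption.
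\end{proof}

For the remaining range we need a bound on intersections of many translates of $S_d$. It is a variant of a theorem of Shkredov and Vyugin~\cite{SV}, in a form valid for every index $d\ge2$. The proof is a Wronskian argument in the manner of St\"ohr and Voloch~\cite{StV}.

\begin{lemma}\label{lem:wronskian}
Let $B,T\subset\F_p$ with $B+T\subset S_d$. If $k,n\ge1$ satisfy $n\le\sum_{i=1}^k\binom{|T|}i$ and $kn^2\le M$, then
\[
  |B|\le\frac{kM}n+kn.
\]
\end{lemma}

\begin{proof}
For $I\subset T$ with $|I|\le k$, put $g_I=\prod_{t\in I}(X+t)$ and $u_I=g_I^{-M}$. For $j<\nu$, the function $g_I^{\nu-1}u_I^{(j)}/u_I$ is a polynomial of degree at most $k(\nu-1)$. So the Wronskian of any $\nu$ of the functions $u_I$ is $\prod_Iu_Ig_I^{1-\nu}$ times a polynomial of degree at most $k\nu(\nu-1)$. Recall that rational functions have nonzero Wronskian exactly when they are linearly independent over $\F_p(X^p)$.

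Choose $n$ distinct nonempty sets $I$. We claim that the corresponding $u_I$, together with $u_\varnothing=1$, are independent over $\F_p(X^p)$. If not, take a minimal relation and an element $t$ lying in some but not all of the sets involved. The relation reads $v_0=(X+t)^{-M}v_1$. Here each $v_i$ is a nonzero $\F_p(X^p)$-combination of an independent family of $\nu\le n$ functions $u_J$ with $t\notin J$. The $\F_p$-span of such a family has a basis with distinct orders $0\le j_1<\dots<j_\nu$ at $X=-t$. Its Wronskian vanishes there to order at least $j_\nu-\nu+1$, so
\[
  j_\nu\le k\nu(\nu-1)+\nu-1<M.
\]
These orders are distinct modulo $p$, so the order of $v_i$ at $-t$ is congruent to one of them. Hence $j+M\equiv j'\pmod p$ for some $0\le j,j'<M$. This is impossible, since $0<j+M-j'<p$, and the claim follows.

The Wronskian of the $n$ functions $u_I-1$ is therefore nonzero. Subtracting $1$ changes only its first row, so it equals $\prod_Iu_Ig_I^{1-n}$ times a polynomial of degree at most $kM+kn(n-1)$. All $n$ functions vanish at each $b\in B$, so the Wronskian is divisible by $(X-b)^n$. Thus $n|B|\le kM+kn(n-1)$.
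\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
Write $(y)_j=y(y-1)\cdots(y-j+1)$.

(i) Suppose that $h^\wedge A=S_d$. By Proposition~\ref{prop:exact}, $N<2h+2\sqrt h+1$, so we may assume $M\ge10^6$. Since $\binom{22}{11}<10^6$, we have $N\ge23$. Hence $h\ge9$, and $\theta=h/N$ lies in $[0.36,0.5]$. Put $x=1/N\le1/23$. Then $\theta(1-\theta)\ge0.23$ and $1/h+1/(N-h)\le4.5x$, so
\[
  \pi(6,3)=\frac{20\,(h)_3(N-h)_3}{(N)_6}
  \ge20(0.23)^3\,\frac{(1-4.5x)(1-9x)}{\prod_{i=1}^5(1-ix)}
  \ge0.243(1-9x)(1+10x)>\frac15.
\]
Lemma~\ref{lem:split} gives $B+T\subset S_d$ with $|B||T|>M/5$, and $10\le|T|\le20$ by \eqref{eq:DH}. Lemma~\ref{lem:wronskian} applies with $k=3$ and $n=17|T|$. It gives $|B||T|\le3M/17+20400<M/5$, a contradiction.

(ii) Let $\Sigma=h^\wedge A$ and $\tau=\lceil\log_2M\rceil$. We may assume $|\Sigma|\ge\sqrt M$. Lemma~\ref{lem:wronskian} with $k=\tau$ and $n=\lfloor\sqrt{M/\tau}\rfloor$ shows that
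\begin{equation}\label{eq:sqrt}
  |B|\le M^{1/2+o(1)}\qquad\text{whenever }B+T\subset S_d\text{ and }|T|\ge\tau.
\end{equation}

Suppose first that $N\le\tau^2h$. Then $\sqrt M\le\binom Nh\le(3\tau^2)^h$, so $h\gg\tau/\log\tau$. Thus $j=\lceil\sqrt\tau\,\rceil$ is at most $h/2$, and $\pi(2j,j)\ge\binom{2j}j(h/2N)^{2j}$. Apply Lemma~\ref{lem:split} with $\ell=2j$. By \eqref{eq:DH} we have $\tau\le|T|\le\binom{2j}j$, and hence $|B|\ge(2\tau^2)^{-2j}|\Sigma|=M^{-o(1)}|\Sigma|$. Now \eqref{eq:sqrt} gives $|\Sigma|\le M^{1/2+o(1)}$.

Suppose next that $N>\tau^2h$. Fix $k_0\ge3$, and put $k=\min\{h,k_0\}$ and $L=\lfloor N/(4kh)\rfloor$, so that $L\ge\tau$ for large $M$. Choose disjoint $L$-subsets $A_1,\dots,A_{k-1}$ of $A$ at random, and let
\[
  A_k=(h-k+1)^\wedge\bigl(A\setminus(A_1\cup\dots\cup A_{k-1})\bigr).
\]
Then $A_1+\dots+A_k\subset\Sigma$, and $|A_k|\ge\tau$ by \eqref{eq:trivial}. A given $h$-subset of $A$ meets each of $A_1,\dots,A_{k-1}$ exactly once with probability at least
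\[
  L^{k-1}\frac{(h)_{k-1}}{(N)_{k-1}}\Bigl(1-\frac{kLh}{N-k}\Bigr)\gg_{k_0}1.
\]
So $|A_1+\dots+A_k|\gg_{k_0}|\Sigma|$ for some choice. Gyarmati, Matolcsi and Ruzsa~\cite{GMR} proved that finite nonempty sets in an abelian group satisfy
\[
  |A_1+\dots+A_k|^{k-1}\le\prod_{i=1}^k\Bigl|\sum_{j\ne i}A_j\Bigr|.
\]
Each factor on the right is bounded by \eqref{eq:sqrt}, so $|\Sigma|\le M^{k/(2k-2)+o(1)}$. Since $\frac k{2k-2}\le\frac h{2h-2}+\frac1{2k_0-2}$ and $k_0$ is arbitrary, the result follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main} and exceptional cases}\label{sec:6}

One ingredient is still missing, namely that subfields do give decompositions. They do so in every order.

\begin{proposition}\label{prop:subfield}
Let $h\ge2$, and let $q$ be large in terms of $h$. Then $\F_q^*=h^\wedge A$ for some $A\subset\F_q$ with $|A|\ge h+2$.
\end{proposition}

\begin{proof}
If $h=p=2$, take $A=\F_q$. Otherwise each element of $\F_q$ is the sum of $(1+o(1))q^{h-1}/h!$ subsets of size $h$. Put each element into $A$ independently with probability $\eta$, where $\eta^hq^{h-1}/h!=2\log q$. We use the inequalities of Harris and Janson \cite[Chapter~8]{AS}. They state that the probability that $A$ contains no member of a family $\mathcal F$ of $h$-sets lies between $(1-\eta^h)^{|\mathcal F|}$ and $\exp(-\eta^h|\mathcal F|+\delta)$. Here $\delta$ is the sum of $\eta^{|I\cup J|}$ over distinct intersecting $I,J\in\mathcal F$.

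The lower bound gives $\Pr(0\notin h^\wedge A)\ge q^{-2+o(1)}$. For $z\ne0$, let $\mathcal F$ consist of the $h$-sets with sum $0$ or $z$. Then $\delta\ll_h\sum_{j=1}^{h-1}q^{-2}(\eta q)^{2h-j}=o(1)$, so $\Pr(0,z\notin h^\wedge A)\le q^{-4+o(1)}$. Summing over $z$, we see that $h^\wedge A=\F_q^*$ with positive probability. Finally, $\binom{|A|}h\ge q-1$ forces $|A|\ge h+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $S_d\cup\{0\}$ is a large subfield, apply Proposition~\ref{prop:subfield} to it with $h=2$.

Conversely, suppose that $S_d$ has a nontrivial decomposition. By \eqref{eq:complement}, we may write $S_d=c+h^\wedge A$ with $2\le h\le|A|/2$. If $h=2$, apply Proposition~\ref{prop:binary}. If $h\ge3$, apply Theorem~\ref{thm:stable} with $\varepsilon=1/4$, noting that $2/h+1/4<1$. In both cases $S_d\subset\lambda K$ for a subfield $K$ with $K^*\subset S_d$. Comparing sizes gives $S_d=K^*$.
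\end{proof}

\begin{remark}\label{rem:exceptions}
We finish with the subgroups below the threshold.

\begin{itemize}
\item If $M=6$ and $\omega$ has order $3$, then $S_d=2^\wedge\{0,1,\omega,\omega^2\}$, as in~\cite{YY}.

\smallskip
\item Let $q=81$ and $d=4$, so that $M=20$. Let $\zeta$ have order $5$, and put $G=\langle\zeta\rangle$, $\alpha=\zeta+\zeta^{-1}$ and $\beta=\zeta^2+\zeta^{-2}$. Then $2^\wedge G=\alpha G\cup\beta G$, and $3^\wedge G=-(2^\wedge G)$ because the elements of $G$ sum to zero. Since $\alpha+\beta=\alpha\beta=-1$, we have $\alpha^2+\beta^2=3=0$. So $i=\beta/\alpha$ has order $4$, and the six-element set $A=\{0\}\cup\alpha^{-1}G$ satisfies
\[
  3^\wedge A=\{\pm1,\pm i\}\,G=S_4.
\]
Thus the threshold $M\ge7$ of~\cite{YY} does not extend to all orders and all fields.

\smallskip
\item If $p>4^M$, then a nontrivial decomposition forces $M=6$. Indeed, let $\xi$ be a complex primitive $M$-th root of unity, and map $\mathbb Z[\xi]$ to $\F_q$ by sending $\xi$ to a generator of $S_d$. A nonzero element $\xi^{i_1}-\xi^{i_2}-\xi^{i_3}+\xi^{i_4}$ has norm at most $4^M$ in absolute value, so its image is nonzero. Two distinct circles meet in at most two points. Hence a nonzero element of $\F_q$ is a difference of two elements of $S_d$ in at most two ways.

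Now let $S_d=c+h^\wedge A$ with $2\le h\le N/2$. For distinct $a,a'\in A$, the difference $a-a'$ has at least $|(h-1)^\wedge(A\setminus\{a,a'\})|\ge N-h$ such representations. So $N=4$ and $h=2$, and we may take $c=0$ since $p$ is odd. By \eqref{eq:complement}, $S_d=\sigma-S_d$, and summing over both sides gives $\sigma=0$. Complementary pairs in $A$ thus have opposite nonzero sums, while distinct pairs sharing an element have different sums. All six sums are therefore distinct.
\end{itemize}

By the last item and Theorem~\ref{thm:main}, every nontrivial decomposition with $M\ne6$ that does not come from a subfield satisfies $M<M_0$ and $p\le4^{M_0}$. We have not determined this finite set of pairs $(p,M)$. For proper subgroups of prime fields, Theorem~\ref{thm:prime} and \cite{YY} leave only the range $M<10^6$, $h\ge3$ and $2h\le|A|<2h+2\sqrt h+1$, up to the symmetry \eqref{eq:complement}. We know of no example in that range.
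\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} N.~Alon and J.~H. Spencer, \emph{The Probabilistic Method}, 4th ed., Wiley, 2016.

\bibitem{C26a} A.~Cochrane, Sumsets and generalized arithmetic progressions in multiplicative subgroups, arXiv:2607.28559.

\bibitem{C26b} A.~Cochrane, Breaking the square-root barrier for Paley cliques and bilinear character sums, arXiv:2612.36673.

\bibitem{CCS} A.~Cochrane, T.~Cochrane, and C.~Spencer, Stepanov's method and uniform sumset estimates in arbitrary finite fields, arXiv:2611.28533.

\bibitem{CYY} A.~Cochrane, C.~H. Yip, and S.~Yoo, Additive decompositions of multiplicative subgroups via differential identities, arXiv:2608.02568.

\bibitem{DH} J.~A. Dias da Silva and Y.~O. Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, \emph{Bull. London Math. Soc.} 26 (1994), 140--146.

\bibitem{GMR} K.~Gyarmati, M.~Matolcsi, and I.~Z. Ruzsa, A superadditivity and submultiplicativity property for cardinalities of sumsets, \emph{Combinatorica} 30 (2010), 163--174.

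\bibitem{HP} B.~Hanson and G.~Petridis, Refined estimates concerning sumsets contained in the roots of unity, \emph{Proc. London Math. Soc.} 122 (2021), 353--358.

\bibitem{Kal} A.~Kalmynin, On additive irreducibility of multiplicative subgroups, arXiv:2504.10202.

\bibitem{Kr} C.~Krattenthaler, Advanced determinant calculus, \emph{S\'em. Lothar. Combin.} 42 (1999), Art. B42q.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

\bibitem{RT} M.~Rudnev and F.~Tyrrell, Multiplicative subgroups of prime fields are not sumsets, arXiv:2607.24270.

\bibitem{S12} A.~S\'ark\"ozy, On additive decompositions of the set of quadratic residues modulo $p$, \emph{Acta Arith.} 155 (2012), 41--51.

\bibitem{Sh14} I.~D. Shkredov, Sumsets in quadratic residues, \emph{Acta Arith.} 164 (2014), 221--243.

\bibitem{SV} I.~D. Shkredov and I.~V. Vyugin, On additive shifts of multiplicative subgroups, \emph{Sb. Math.} 203 (2012), 844--863.

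\bibitem{StV} K.-O. St\"ohr and J.~F. Voloch, Weierstrass points and curves over finite fields, \emph{Proc. London Math. Soc.} 52 (1986), 1--19.

\bibitem{TV} T.~Tao and V.~Vu, \emph{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Y24} C.~H. Yip, Additive decompositions of large multiplicative subgroups in finite fields, arXiv:2304.13801.

\bibitem{Y25} C.~H. Yip, Restricted sumsets in multiplicative subgroups, arXiv:2309.10950.

\bibitem{YY} C.~H. Yip and S.~Yoo, Multiplicative subgroups are not restricted sumsets, arXiv:2607.25711.

\end{thebibliography}

\end{document}
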